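\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[The smallest Ricci eigenvalue]{Prescribing the smallest Ricci eigenvalue by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan and Wang proved that a closed manifold of positive Ricci curvature carries a conformal $C^{2,\alpha}$ metric whose smallest Ricci eigenvalue is constant. We give a short proof. A sharp gradient estimate, obtained from the maximum principle, shows that concentrating metrics acquire the full volume of the round sphere. This replaces the Liouville theorem used in earlier proofs. The solution of the Yamabe problem is not needed either. The same differential inequality also gives the theorem of Guan and Wang for negative curvature.
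\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a smooth closed connected Riemannian manifold, $n\ge3$. Write $\min\Ric_g(x)$ for the least eigenvalue of $g^{-1}\Ric_g$ at $x$. Guan and Wang \cite{GW} asked for a metric $g$ in the conformal class $[g_0]$ with
\[
\min\Ric_g=\text{constant}.
\]
They placed this equation in a family involving the Schouten tensor
\[
S_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
For a symmetric matrix $A$ with eigenvalues $\lambda_1\le\dots\le\lambda_n$, put
\[
G_p(A)=(n-p)\sum_{i\le p}\lambda_i+p\sum_{i>p}\lambda_i .
\]
The $p$-Weitzenb\"ock curvature is $W_p(g)=G_p(g^{-1}S_g)$, and $W_1(g)=\min\Ric_g$. Since $G_n=0$, we take $1\le p\le n-1$. The negative case is the easier one.

\begin{thm}[\cite{GW}]\label{neg}
If $W_p(g_0)<0$ on $M$, then $[g_0]$ contains exactly one metric $g$, of class $C^{2,\alpha}$ for some $\alpha>0$, with $W_p(g)\equiv-1$.
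\end{thm}

Our main purpose is a simpler proof of the positive case.

\begin{thm}[\cite{GW}]\label{pos}
If $\Ric_{g_0}>0$ on $M$, then $[g_0]$ contains a metric $g$, of class $C^{2,\alpha}$ for some $\alpha>0$, with $\min\Ric_g\equiv n-1$.
\end{thm}

The further theorem of \cite{GW} on locally conformally flat manifolds is not treated here.

The difficulty in Theorem \ref{pos} is to show that solutions can concentrate only on the sphere. In \cite{GW} a concentrating sequence is rescaled to an entire solution on $\R^n$. That solution is classified by the Liouville theorem of Li and Li \cite{LL}, whose proof by moving spheres has to be extended to a Lipschitz operator. The sphere is then recognized through a Sobolev inequality of Ilias and the Aubin--Schoen solution of the Yamabe problem. Later work on smooth operators, by Trudinger and Wang \cite{TW} and Li and Nguyen \cite{LN}, recognizes the sphere by Bishop--Gromov rigidity, following Gursky and Viaclovsky \cite{GV2}. These proofs still need the Liouville theorem, and they also need an analysis of the singularity of the limit.

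We study neither entire solutions nor singularities. Write $g=v^{-2}g_0$ and $m=\min v$. We show directly on $M$ that, when $m$ is small,
\begin{equation}\label{intro}
1+|\n v|^2\le(1+\delta)\,(v/m)^{1+\delta}
\end{equation}
with $\delta$ small. The case $\delta=0$ is an equality for the round metric on $\R^n$, where $v=m+|x|^2/4m$. Integrating \eqref{intro} along geodesics shows that $g$ has almost the volume of the unit sphere. The equality case of Bishop's theorem, on small balls away from the concentration point, then finishes the argument.

Estimate \eqref{intro} comes from the function $P=(1+|\n v|^2)/v$. For the scalar curvature equation this is the $P$-function behind Obata's argument, used in integral form by X.~Wang \cite{W} and by Ciraolo, Farina and Polvara \cite{CFP}. Pointwise bounds of this kind go back to Modica \cite{Mo}. The new step is a maximum principle for $P$, with a suitable weight, for the fully nonlinear equation on a curved background. From \cite{GW} we keep the smoothing of $G_p$, the use of Caffarelli's estimates and of Bishop's volume bound, and the continuity method in the negative case. Adding a nonlocal term to the equation is an idea of \cite{GV1}. Our local gradient estimate uses Chen's observation \cite{Ch} that a lower bound on the trace of the Schouten tensor lets the Hessian control the gradient.

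Section 2 sets up the equation and recalls the regularity theory. Section 3 contains the two Bochner-type computations. Theorem \ref{neg} is proved in Section 4. Theorem \ref{pos} is proved in Section 5, which does not depend on Section 4.

\section{The smoothed equation and Caffarelli's estimates}

Derivatives, norms and eigenvalues refer to $g_0$, and $A\cdot B=\tr(AB)$. The Schouten tensor of $g=e^{-2u}g_0$ is
\[
S(u)=\n^2u+du\otimes du-\tfrac12|\n u|^2g_0+S_0,\qquad S_0=S_{g_0},
\]
and $W_p(g)=e^{2u}G_p(S(u))$.

Consider the linear functions $A\mapsto(pI+(n-2p)\pi)\cdot A$, where $\pi$ is an orthogonal projection of rank $p$. Then $G_p$ is their minimum if $p\le n/2$, and their maximum if $p\ge n/2$. Fix a smooth radial probability density $\rho$ with compact support on the space of symmetric matrices. For $0<\e\le1$ set
\[
F(A)=F_\e(A)=\int G_p(A-\e B)\rho(B)\,dB .
\]
This function is smooth, $O(n)$-invariant, and concave or convex. Its derivative $F'(A)$ is an average of matrices $pI+(n-2p)\pi$. With $\tau=2p(n-p)$, this and Euler's identity for $G_p$ give
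\begin{equation}\label{F}
\begin{gathered}
I\le F'\le(n-1)I,\qquad \tr F'=\tau,\qquad F(A+tI)=F(A)+\tau t,\\
|F(A)-G_p(A)|+|F'(A)\cdot A-F(A)|\le C\e .
\end{gathered}
\end{equation}
For $p\le n/2$, Jensen's inequality and averaging over $\pi$ give
\begin{equation}\label{trace}
F(A)\le G_p(A)\le\frac\tau n\tr A .
\end{equation}
Positive constants $c,C$, and those implicit in $O(\cdot)$, are independent of $\e$ unless they carry the subscript $\e$.

We use the interior estimates of Evans, Krylov and Caffarelli \cite[Theorems 6.6, 8.1, 8.3]{CC} in the following form. Let $F$ be uniformly elliptic and concave or convex. Let $\Sigma$ be a smooth field of invertible matrices on $\overline{B_1}\subset\R^n$, and let $u\in C^2(B_1)$ solve
\[
F(\Sigma^TD^2u\,\Sigma+Y(x))=f(x).
\]
There are $\alpha,\beta\in(0,1)$ such that:
\begin{itemize}
\item[(i)] if $Y=0$, bounds for $|u|$ and $|f-F(0)|$ give a bound for $u$ in $C^{1,\beta}(B_{1/2})$;
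\item[(ii)] bounds for $|u|$ and for the $C^\beta$ norms of $Y$ and $f-F(0)$ give a bound for $u$ in $C^{2,\alpha}(B_{1/2})$.
\end{itemize}
The exponents and the bounds depend on $F$ only through its ellipticity constants.

\begin{lem}\label{reg}
Let $u\in C^2$ solve $F(S(u))=f$ in an open subset of $M$. Bounds for $|u|$, $|\n u|$, $|f|$ and $|\n f|$ give interior $C^{2,\alpha}$ bounds for $u$, independent of $\e$.
\end{lem}

\begin{proof}
In a chart with an orthonormal frame, $S(u)=\Sigma^TD^2u\,\Sigma+Y$, where $Y$ is a smooth function of $(x,Du)$. Since $Y$ is bounded and $F$ is Lipschitz, $F(\Sigma^TD^2u\,\Sigma)$ is bounded. By (i), $Du$ and hence $Y$ are bounded in $C^\beta$. Now apply (ii).
\end{proof}

Since $F$ is smooth, linear Schauder theory gives the usual higher regularity for each fixed $\e$.

\section{Gradient estimates}

Let $u\in C^3(M)$ solve $F(S(u))=f$. We write
\[
a=F'(S(u)),\qquad s=|\n u|^2,\qquad q=a(\n u,\n u)\ge s .
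\]
The linearization of $F(S(u))$ is
\[
\LL\varphi=a\cdot\n^2\varphi+2a(\n u,\n\varphi)-\tau\langle\n u,\n\varphi\rangle .
\]
By \eqref{F}, $a\cdot\n^2u+q-\frac\tau2s=f+O(1)$. Therefore
\begin{equation}\label{Lu}
\LL u=f+q-\tfrac\tau2s+O(1).
\end{equation}

\begin{lem}[Local gradient estimate]\label{local}
Suppose $p\le n/2$ and $f\ge-K$, where $K\ge1$. For every smooth $\eta:M\to[0,1]$,
\[
\max_M(\eta|\n u|)^3\le C\big(K^{3/2}+\max_M\eta^3|\n f|\big),\qquad C=C(g_0,\eta).
\]
\end{lem}

\begin{proof}
Differentiating the equation gives
\[
a^{ij}u_{ijk}+2a^{ij}u_{ik}u_j-\tau u_{lk}u_l=f_k+O(1).
\]
Multiply by $2u_k$ and use $u_{kij}=u_{ijk}+O(|\n u|)$. This yields
\[
\LL s=2a^{ij}u_{ik}u_{jk}+2\langle\n f,\n u\rangle+O(1+s).
\]
By \eqref{trace}, $\Delta u\ge\frac{n-2}2s-CK$. Hence $a^{ij}u_{ik}u_{jk}\ge|\n^2u|^2\ge cs^2-CK^2$.

At a positive maximum of $\eta^2s$ we have $\eta\n s=-2s\n\eta$. With $X=\eta|\n u|$ it follows that
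\[
0\ge\LL(\eta^2s)=\eta^2\LL s-8s\,a(\n\eta,\n\eta)+s\,\LL(\eta^2)\ge\eta^2\LL s-Cs(1+X).
\]
Multiplying by $\eta^2$ gives $X^4\le C(K^2+X^2+X^3+\eta^3|\n f|X)$, and the lemma follows.
\end{proof}

The second computation holds for every $p$.

\begin{lem}\label{P}
Let $\kappa\in\{0,1\}$ and $f=\frac\tau2\kappa e^{-2u}+h$, where $|h|\le C_0$ and $|\n h|\le C_0(1+|\n u|)$. Set
\[
v=e^u,\qquad P=\frac{\kappa+|\n v|^2}v,\qquad E=\n^2v-\tfrac12Pg_0 .
\]
Then $F(S_0+E/v)=h$, and with $C=C(g_0,C_0)$,
\[
\n P=2E\n u,\qquad |a\cdot E|\le Cv,\qquad \LL P\ge-C(P+v).
\]
\end{lem}

\begin{proof}
We have $S(u)=S_0+E/v+\frac\kappa2e^{-2u}g_0$. So \eqref{F} gives $F(S_0+E/v)=h$, $a=F'(S_0+E/v)$ and $a\cdot E=O(v)$. Differentiating $F(S_0+E/v)=h$, we find
\[
a^{ij}E_{ij,k}=(a\cdot E)u_k+vh_k+O(v)=O(v+|\n v|).
\]
Hence $a^{ij}v_{kij}=\frac\tau2P_k+O(v+|\n v|)$.

Now differentiate $vP=\kappa+|\n v|^2$. One derivative gives $\n P=2E\n u$. Two derivatives, contracted with $a$, give
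\[
v\,a\cdot\n^2P+2a(\n v,\n P)+P\,a\cdot\n^2v
=2a^{ij}v_{ik}v_{jk}+\tau\langle\n v,\n P\rangle+O(v^2+|\n v|^2).
\]
Substituting $\n^2v=E+\frac12Pg_0$, we obtain
\[
v\,\LL P=2a\cdot E^2+P\,a\cdot E+O(v^2+|\n v|^2).
\]
The result follows since $a\cdot E^2\ge0$ and $|\n v|^2\le Pv$.
\end{proof}

\section{The negative curvature case}

\begin{proof}[Proof of Theorem \ref{neg}]
For small $\e$ we have $-C\le F(S_0)\le-c$. For $\theta\in[0,1]$ consider
\begin{equation}\label{cont}
F(S(u))=k_\theta e^{-2u},\qquad k_\theta=(1-\theta)F(S_0)-\theta<0 .
\end{equation}
At $\theta=0$ it is solved by $u=0$. Its linearization $\LL+2k_\theta e^{-2u}$ is invertible, since the zeroth order coefficient is negative.

Evaluating \eqref{cont} at the extrema of $u$ gives $|u|\le C$. So Lemma \ref{P} applies with $\kappa=0$, and $\LL P\ge-C(1+s)$. By \eqref{Lu},
\[
\LL(e^{-u})=e^{-u}(q-\LL u)\ge cs-C .
\]
For a large constant $\Lambda$ we therefore have $\LL(P+\Lambda e^{-u})\ge s-C$. Thus $s\le C$ at a maximum of $P+\Lambda e^{-u}$, and so $s\le C$ everywhere.

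Lemma \ref{reg} now bounds $u$ in $C^{2,\alpha}$, uniformly in $\theta$ and $\e$. The continuity method solves \eqref{cont} at $\theta=1$. A subsequential limit as $\e\to0$ is a $C^{2,\alpha}$ solution of $G_p(S(u))=-e^{-2u}$.

If $u_1,u_2$ are two solutions, then $S(u_1)\le S(u_2)$ at a maximum of $u_1-u_2$. This forces $u_1\le u_2$ at that point, hence everywhere. By symmetry $u_1=u_2$.
\end{proof}

\section{The positive curvature case}

From now on $p=1$ and $\Ric_{g_0}>0$. Thus $\tau=2(n-1)$, and $G_1(A)$ is the least eigenvalue of $(n-2)A+(\tr A)I$. Also
\begin{equation}\label{b}
a=g_0+(n-2)b,\qquad b\ge0,\qquad\tr b=1 .
\end{equation}
We take $\e$ so small that $0<c_0\le F(S_0)\le C_0$, with $c_0,C_0$ independent of $\e$. We first solve a perturbed equation, for which $C^0$ bounds are automatic.

\begin{pro}\label{approx}
For each such $\e$ there is $u\in C^\infty(M)$ such that, with $m=\min_Me^u$,
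\begin{equation}\label{eq}
F(S(u))=(n-1)e^{-2u}+h,\qquad h=\e\Big(u-\log m+\frac{n-1}{m^2}\Big).
\end{equation}
Moreover $0<h\le C_0$ and $m\le C$.
\end{pro}

\begin{proof}
For every $f\in C^2(M)$ the equation
\begin{equation}\label{aux}
F(S(w))=\e w+f
\end{equation}
has a unique solution $w\in C^{3,\alpha}(M)$. To see this, join $f$ linearly to $F(S_0)$, for which $w=0$ is a solution. The linearization $\LL-\e$ is invertible. The maximum principle bounds $w$, Lemma \ref{local} with $\eta=1$ bounds $\n w$, and Lemma \ref{reg} bounds $w$ in $C^{2,\alpha}$. So the continuity method applies. The maximum principle also gives $\e\max|w_1-w_2|\le\max|f_1-f_2|$ for two such solutions.

Consider the closed convex set
\[
\mathcal K=\{\varphi\in C^2(M):\ \varphi\le C_0/\e,\ |\n\varphi|\le L\},\qquad L\ge1.
\]
For $\varphi\in\mathcal K$, let $\mathcal T\varphi$ be the solution $w$ of \eqref{aux} with
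\[
f=\max\{\mu,0\}\,e^{-2(\varphi-\mu)},\qquad\mu=\min_M\varphi .
\]
Here $0\le f\le C_0/\e$ and $|\n f|\le2C_0L/\e$. Evaluating at the extrema of $w$ gives $-C_0/\e\le\e w\le C_0$. Lemma \ref{local} then gives $\max|\n w|^3\le C_\e L$. So $\mathcal T(\mathcal K)\subset\mathcal K$ for large $L$.

By Lemma \ref{reg}, $\mathcal T(\mathcal K)$ is precompact in $C^2$. Together with the stability estimate above, this shows that $\mathcal T$ is continuous. Schauder's theorem \cite[Corollary 11.2]{GT} gives a fixed point $w$, which is smooth.

At a minimum of $w$ the equation gives $\e\mu+\max\{\mu,0\}\ge c_0$, so $\mu\ge c_0/2$. Put $m=\sqrt{(n-1)/\mu}$ and $u=w-\mu+\log m$. Then \eqref{eq} holds with $h=\e w\in(0,C_0]$.
\end{proof}

In the rest of the paper $u$ is a solution given by Proposition \ref{approx}, $v=e^u$ and $g=v^{-2}g_0$. Note that $\n h=\e\n u$, and that \eqref{trace} gives
\begin{equation}\label{ric}
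\Ric_g\ge(n-1)g .
\end{equation}

\begin{lem}\label{ball}
Let $\eta:M\to[0,1]$ be smooth, and let $\eta/v$ attain its maximum $\Theta$ at $y$. Then $\eta|\n u|\le C(1+\Theta)$ on $M$. If $\Theta\ge1$, the ball $B(y,cv(y))$ lies in $\supp\eta$, and $u\le u(y)+1$ on it. Here $c,C$ depend only on $g_0$ and $\eta$.
\end{lem}

\begin{proof}
The right side $f$ of \eqref{eq} is positive, and $\eta^3|\n f|\le C(1+\Theta^2)\eta|\n u|$. So Lemma \ref{local} gives the first assertion.

If $\Theta\ge1$, then $v(y)\le\eta(y)$. For small $c$ we therefore have $\eta\ge\eta(y)/2$ on the ball. There $|\n u|\le4C\Theta/\eta(y)=4C/v(y)$, and we take $c\le1/(4C)$.
\end{proof}

The next estimate is the heart of the proof.

\begin{thm}[Sharp gradient estimate]\label{sharp}
For every $\delta\in(0,1)$ there is $m_\delta>0$, independent of $\e$, such that $m\le m_\delta$ implies
\[
1+|\n v|^2\le(1+\delta)\,(v/m)^{1+\delta}\quad\text{on }M .
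\]
\end{thm}

\begin{proof}
We may assume $m\le1$.

\smallskip\noindent\textbf{Step 1.} We show that $mv\le C$. Put $U=v^{-(n-2)/2}$. By \eqref{ric},
\[
-\tfrac{4(n-1)}{n-2}\Delta U+R_{g_0}U=R_gU^{\frac{n+2}{n-2}}\ge v^{-\frac{n+2}2}.
\]
Since $R_{g_0}>0$, the Green function of the operator on the left has a positive lower bound. By Lemma \ref{ball} with $\eta=1$, we have $v\le3m$ on a ball of radius $cm$. Hence $U\ge c\,m^nm^{-(n+2)/2}=c\,m^{(n-2)/2}$ on $M$, as required.

\smallskip\noindent\textbf{Step 2.} Let $K=2n/\delta$ and $T=\log2n$. For $t\ge0$ define
\[
\s(t)=\frac{e^{-Kt}+e^{-KT}}K,\qquad\psi(t)=-\int_0^t\s .
\]
Then $\psi''=e^{-Kt}$, and
\begin{equation}\label{psi}
\frac{e^{-KT}}K\le\s\le\frac2K\le\frac12\quad\text{on }[0,\infty),\qquad
\s\le\frac2K\psi''\quad\text{on }[0,T].
\end{equation}
Take $P$ and $E$ from Lemma \ref{P} with $\kappa=1$, and put $t=\log(v/m)$. Let $x$ be a maximum point of
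\[
Z=\log P+\psi(t).
\]
Until the last lines of the proof we compute at $x$.

At a minimum of $v$ we have $Z=-\log m$. Therefore
\begin{equation}\label{lower}
1+|\n v|^2\ge e^{t-\psi}\ge e^t.
\end{equation}
In particular $P/v\ge1/(mv)\ge c$ by Step 1. From $\n Z=0$ we get
\begin{equation}\label{eig}
\n P=\s P\n u,\qquad E\n u=\tfrac12\s P\n u .
\end{equation}

\smallskip\noindent\textbf{Step 3.} We claim that
\begin{equation}\label{claim}
\s q\le\s s+C .
\end{equation}
We may assume $\n u\ne0$, and we put $\nu=\n u/|\n u|$. Since $F(S_0+E/v)=h>0$, \eqref{trace} gives a constant $C_1$ with $G_1(E)\ge-C_1v$ and $\tr E\ge-C_1v$. So the tensor
\[
H=(n-2)E+(\tr E+C_1v)g_0
\]
is nonnegative. By \eqref{eig}, $\nu$ is an eigenvector of $H$ with eigenvalue at least $\frac{n-2}2\s P$. Hence $H\ge\frac{n-2}2\s P\,\nu\otimes\nu$. Pairing with $b$ and using \eqref{b} and Lemma \ref{P}, we find
\[
\tfrac12\s P\,\big(a(\nu,\nu)-1\big)\le b\cdot H=a\cdot E+C_1v\le Cv .
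\]
Since $s\le P/v$, this proves \eqref{claim}.

\smallskip\noindent\textbf{Step 4.} Lemma \ref{P}, \eqref{eig} and $P/v\ge c$ give $\LL\log P\ge-C-\s^2q$. Also $\LL\psi(t)=-\s\LL u+\psi''q$. Using \eqref{Lu}, and then \eqref{claim} and $q\ge s$, we obtain
\begin{align*}
0\ge\LL Z&\ge(n-1)\s(s-v^{-2})-\s(1+\s)q+\psi''q-C\\
&\ge\big(\psi''+\s(n-2-\s)\big)s-(n-1)\s v^{-2}-C .
\end{align*}
As $n-2-\s\ge\frac12$, it follows that
\begin{equation}\label{upper}
\big(\psi''+\tfrac12\s\big)|\n v|^2\le(n-1)\s+Cv^2 .
\end{equation}

\smallskip\noindent\textbf{Step 5.} By \eqref{lower}, \eqref{upper} and the lower bound for $\s$,
\begin{equation}\label{both}
e^{t-\psi}\le2n-1+C_\delta v^2 .
\end{equation}
Step 1 gives $v^2=mv\,e^t\le Ce^t$, so $e^{-\psi(t)}\le C_\delta$. Since $-\psi(t)\ge te^{-KT}/K$, this bounds $t$. Thus $v\le C_\delta m$.

For small $m$, \eqref{both} now gives $e^t\le2n$, that is, $t\le T$. Then \eqref{upper} and \eqref{psi} give
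\[
|\n v|^2\le\frac{2(n-1)}K+C_\delta m^2\le\frac{2n}K=\delta,
\]
again for small $m$. Hence $e^{Z(x)}\le P(x)\le(1+\delta)/m$. As $x$ is a maximum point, $Pe^{\psi(t)}\le(1+\delta)/m$ on all of $M$. Finally $-\psi(t)\le2t/K\le\delta t$, and the theorem follows.
\end{proof}

Now let $u_i$ be solutions from Proposition \ref{approx} with $\e=\e_i$, and define $v_i,g_i,m_i$ accordingly. Let $x_i$ be a minimum point of $u_i$. After passing to a subsequence, $x_i\to x_\infty$.

\begin{pro}\label{volume}
If $m_i\to0$, then $\vol(g_i)\to\vol(\Sp^n)$, and the $g_i$-volume of each compact subset of $M\setminus\{x_\infty\}$ tends to $0$.
\end{pro}

\begin{proof}
Identify $T_{x_i}M$ isometrically with $\R^n$, and set $y_i(\xi)=v_i(\exp_{x_i}(m_i\xi))/m_i$. Then $y_i\ge1=y_i(0)$. Fix $\delta$. For large $i$, integrating Theorem \ref{sharp} along a ray gives
\[
\int_1^{y_i(\xi)}\frac{dy}{\sqrt{(1+\delta)y^{1+\delta}-1}}\le|\xi| .
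\]
Let $i\to\infty$ and then $\delta\to0$. Since $\int_1^Y(y-1)^{-1/2}dy=2\sqrt{Y-1}$, we get
\[
\limsup_{i\to\infty} y_i(\xi)\le1+|\xi|^2/4 .
\]
By Fatou's lemma, for every small $r>0$,
\[
\liminf_{i\to\infty}\vol_{g_i}B_{g_0}(x_i,r)\ge\int_{\R^n}\frac{d\xi}{(1+|\xi|^2/4)^n}=\vol(\Sp^n).
\]
On the other hand, $\vol(g_i)\le\vol(\Sp^n)$ by \eqref{ric} and Bishop's theorem.
\end{proof}

\begin{pro}\label{sphere}
If $m_i\to0$, then $(M,g_0)$ is conformally diffeomorphic to the round sphere.
\end{pro}

\begin{proof}
Let $\Omega=M\setminus\{x_\infty\}$, and apply Lemma \ref{ball} with any $\eta$ supported in $\Omega$. If $\Theta\ge1$, the ball in that lemma has $g_i$-volume at least $c$. By Proposition \ref{volume} this is impossible for large $i$. So on each compact subset of $\Omega$ we eventually have $u_i\ge0$ and $|\n u_i|\le C$.

Fix $z\in\Omega$. Since the $g_i$-volume near $z$ tends to $0$, we have $u_i(z)\to\infty$. By Lemma \ref{reg}, a subsequence of $u_i-u_i(z)$ converges in $C^2_{\rm loc}(\Omega)$ to a function $w$. Thus the rescaled metrics $e^{2u_i(z)}g_i$ converge to $\hat g=e^{-2w}g_0$, and $\Ric_{\hat g}\ge0$.

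Let $V(r)$ be the volume of a ball of radius $r$ in $\Sp^n$. By \eqref{ric} and the theorems of Myers and Bishop--Gromov,
\[
\frac{\vol_{g_i}B_{g_i}(x,r)}{V(r)}\ge\frac{\vol(g_i)}{\vol(\Sp^n)}\longrightarrow1
\qquad(x\in M,\ 0<r\le\pi).
\]
Use this with radii $re^{-u_i(z)}\to0$ and pass to the limit. It shows that all small $\hat g$-balls about any point of $\Omega$ have at least Euclidean volume. By the equality case of Bishop's theorem, $\hat g$ is flat. This case is local and uses only the Jacobi equation along radial geodesics, so it holds for $C^2$ metrics.

In particular $\hat g$ is scalar flat. So $e^{-(n-2)w/2}$ solves a linear elliptic equation with smooth coefficients, and $\hat g$ is smooth. The Weyl tensor of $g_0$ (the Cotton tensor if $n=3$) therefore vanishes on $\Omega$, and by continuity on $M$. Hence $g_0$ is locally conformally flat.

Bishop's theorem on the universal cover gives $|\pi_1(M)|\vol(g_i)\le\vol(\Sp^n)$, so $M$ is simply connected. By Kuiper's theorem \cite{K}, a closed simply connected locally conformally flat manifold is conformally diffeomorphic to $\Sp^n$.
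\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
If $(M,g_0)$ is conformally diffeomorphic to the sphere, take the round metric. Otherwise choose $\e_i\to0$. By Propositions \ref{approx} and \ref{sphere}, $c\le m_i\le C$. Lemma \ref{ball} with $\eta=1$ then bounds $|\n u_i|$, and hence $|u_i|$. So the term $h$ in \eqref{eq} tends to $0$ uniformly.

By Lemma \ref{reg}, a subsequence of $u_i$ converges in $C^2(M)$ to some $u\in C^{2,\alpha}(M)$. Since $F_{\e_i}\to G_1$ uniformly, $G_1(S(u))=(n-1)e^{-2u}$. That is, $g=e^{-2u}g_0$ satisfies $\min\Ric_g\equiv n-1$.
\end{proof}

\end{document}
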